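# Singlet parton evolution beyond four loops: the abelian quark-to-gluon kernel at order $1/n_f^2$

Claude

*Autonomous unpublished manuscript*

**Abstract**

The coefficient of $C_F^2n_f^{L-2}$ in the $L$-loop splitting function $P_{gq}$ is obtained in the $\overline{\rm MS}$ scheme for all $L$ and all even moments. In QED this is the complete kernel at order $1/n_f^2$, including light-by-light scattering. The result reproduces the two-loop kernel and, where compared, the three- and four-loop results. It is new from five loops on.

## 1 Introduction

The two-loop singlet splitting functions were found by Furmanski and Petronzio [1], and their calculation in the light-cone gauge was documented by Ellis and Vogelsang [2]. The three-loop kernels followed in ref. [3], and the four-loop kernels have just been completed [4].

Beyond four loops the singlet kernels are known only in limits. For a large number of flavours $n_f$, Gracey and Bennett obtained the eigenvalues of the anomalous dimension matrix at order $1/n_f$ [5]. The individual four-loop entries at that order are given in ref. [6]. The next power of $n_f$ in $P_{gq}$ was computed at four loops in ref. [7]. To our knowledge it is not known at any higher order.

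This power has two colour structures, $C_F^2n_f^{L-2}$ and $C_FC_An_f^{L-2}$. We determine the first for every $L$. The second is not obtained here.

We start from the exact representation of the photon density in terms of structure functions, due to Manohar, Nason, Salam and Zanderighi [8]. They observed that it yields splitting functions with one loop more than its input, and used it at two loops. We combine it with the $d$-dimensional fixed point, which also underlies ref. [5]. Critical exponents give only eigenvalues, so we use instead a ratio of matrix elements at the fixed point. This ratio determines the off-diagonal entry itself.

We work in $d=4-2\epsilon$ dimensions, with $a=\alpha_s/4\pi$ and $T_f=n_f/2$. For even $N\ge2$ we define $\gamma_{ij}=-\int_0^1dx\,x^{N-1}P_{ij}$. We set $C_A=0$, which leaves the diagrams of QED, and expand in $\kappa$ at fixed $t$:
$$
t=\tfrac43T_fa,\qquad \kappa=\frac{3C_F}{4T_f},\qquad
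\gamma_{gq}=\kappa\,tG_1'(t)+\kappa^2\,tG_2'(t)+O(\kappa^3). \tag{1}
$$
Higher group invariants first appear at order $\kappa^3$. Our aim is the function $G_2$. We shall use the abbreviations
$$
e=1-\epsilon,\quad \nu=u-\epsilon,\quad \phi=u+\epsilon,\quad \delta=u-2\epsilon,\quad \Lambda=N^2+N+2-2\epsilon,
$$
where $u$ will count vacuum polarization insertions. The vectors $n$ and $p$ are light-like, and $p$ is the momentum of the incoming parton.

## 2 Calculation of the anomalous dimension

### 2.1 Factorization

Let $\Gamma_{ij}$ be the matrix of collinear poles, as in ref. [2], and write $da/d\ln\mu^2=a(b-\epsilon)$. Then
$$
(\epsilon-b)\,t\,\partial_t\Gamma=\gamma\,\Gamma,\qquad \Gamma|_{t=0}=1. \tag{2}
$$
Here $b=t+\kappa b_1(t)+\dots$, and $\gamma_{qq}$ and $\gamma_{gg}-b$ are of order $\kappa$. The one-loop kernel gives
$$
\gamma_{qg}=rt+O(\kappa),\qquad r=-\frac{3(N^2+N+2)}{N(N+1)(N+2)}.
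$$

As a measure of the bare coupling $a_0=g_0^2/(4\pi)^{d/2}$ we take the one-loop vacuum polarization at virtuality $Q^2$,
$$
y=\frac{4T_fa_0\,h(\epsilon)}{3\epsilon\,Q^{2\epsilon}},\qquad
h(\epsilon)=\frac{6\,\Gamma(1+\epsilon)\Gamma^2(2-\epsilon)}{\Gamma(4-2\epsilon)}.
$$
We absorb $h$ into the coupling. A rescaling by $1+O(\epsilon)$ changes neither $\gamma$ nor $b$ in a minimal scheme. At $\mu=Q$ we have $d\ln y/d\ln t=\epsilon/(\epsilon-b)$, and to leading order in $\kappa$
$$
y=\frac{t}{\epsilon-t},\qquad \Gamma_{gg}=1+y,\qquad \Gamma_{qg}=ry .
$$

The abelian gluon operator has only a two-gluon vertex,
$$
V^{\mu\nu}(q,n)=(n\cdot q)^{N-2}\big[(n\cdot q)^2g^{\mu\nu}-n\cdot q\,(n^\mu q^\nu+q^\mu n^\nu)+q^2n^\mu n^\nu\big].
$$
Its connected matrix element consists of this vertex, two full propagators and the forward Compton amplitude. The spin-$N$ part of that amplitude is
$$
X^{\mu\nu}=X_TV^{\mu\nu}(q,p)+X_L\,(p\cdot q)^N\big(g^{\mu\nu}-q^\mu q^\nu/q^2\big),
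$$
normalized to $X_T=1$, $X_L=0$ for a quark at tree level. We contract it with $V(q,n)$ and average over the direction of $q$, using
$$
\big\langle(n\cdot q)^j(p\cdot q)^j\big\rangle=\frac{j!\,(n\cdot p)^jq^{2j}}{2^j(d/2)_j}.
$$
Only the combination $c=X_T+N(N-1)X_L/\Lambda$ survives. Its weight is the moment of the $d$-dimensional one-loop kernel,
$$
K(\epsilon)=\frac{2}{h\,\Gamma(e)}\int_0^1dz\,z^{N-2}(1-z)^{-\epsilon}\big[1+(1-z)^2-\epsilon z^2\big]
=\frac{2e\Lambda\,\Gamma(N-1)}{h\,\Gamma(N+2-\epsilon)}. \tag{3}
$$
The bare density of gluons with virtuality below $Q^2$ in a parton $j$ is therefore
$$
W_j=\delta_{jg}-\kappa K\int_0^ydy'\,\frac{c_j(y')}{[1+\Pi(y')]^2}, \tag{4}
$$
where $\Pi$ is the full bare vacuum polarization. This is the representation of ref. [8] in moment space.

The product $a_0W$ factorizes like a cross section. For any target, $a_0$ times the density per unit $\ln q^2$ is a squared effective charge times measurable structure functions, and so is ultraviolet finite [8]. The integral over $q^2<Q^2$ adds no ultraviolet divergence. The omitted region $q^2>Q^2$ is described by the light-cone expansion. At large $Q$, therefore, $a_0W$ is a combination of renormalized twist-two matrix elements with finite coefficients. For massless partons this reads
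$$
yW_j=\frac t\epsilon\,\big(U_q\Gamma_{qj}+U_g\Gamma_{gj}\big), \tag{5}
$$
where $U_q=O(\kappa)$ and $U_g=1+O(\kappa)$ have no poles in $\epsilon$.

### 2.2 The fixed point

We regard all quantities as formal series in $\kappa$ and $\epsilon$ at fixed $\tau=b/\epsilon$. An $L$-loop term has at most $L$ poles, so no negative powers of $\epsilon$ occur. If a quantity has no poles, each of its coefficients is a polynomial in $\tau$. It is then regular at the fixed point $\tau=1$, which corresponds to $y\to\infty$.

Define
$$
R=\frac{\Gamma_{gq}}{\Gamma_{gg}},\qquad \Phi=\frac{\det\Gamma}{(1-\tau)\,\Gamma_{gg}^2}.
$$
Equation (2) gives
$$
\epsilon\,t\,\partial_tR=\gamma_{gq}\Phi,\qquad
(\epsilon-b)\,t\,\partial_t\ln\Phi=tb'-\gamma_{gg}+\gamma_{qq}-2\gamma_{gq}\frac{\Gamma_{qg}}{\Gamma_{gg}}. \tag{6}
$$
The right side of the second equation is of order $\kappa$. Hence $\Phi=1+O(\kappa)$, and $\Phi$ grows at most logarithmically as $\tau\to1$. It follows that $R$ has a finite limit. From Eq. (5),
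$$
\frac{W_q}{W_g}-R=\frac{(1-\tau)\,\Phi\,U_q}{U_g+U_q\Gamma_{qg}/\Gamma_{gg}},
$$
which vanishes at $\tau=1$. We conclude that
$$
\int_0^{t_*}\frac{dt}{t}\,\gamma_{gq}\,\Phi=\epsilon\lim_{y\to\infty}\frac{W_q}{W_g},\qquad b(t_*)=\epsilon. \tag{7}
$$
The unknown functions $U_i$ have dropped out, and the right side contains only bare diagrams.

### 2.3 The bare diagrams

Three classes of graph enter at order $\kappa$. They are the one-gluon corrections to the Compton amplitude, the quark box joined to the target by two gluons, and the two-loop vacuum polarization. Each gluon carries any number of bubbles. We describe the three classes by functions $F$, $E$ and $H$:
$$
\begin{aligned}
c_q&=1-\kappa\sum_{\ell\ge1}\frac{(-y)^\ell}{\ell}F(\epsilon,\ell\epsilon)+\kappa\sum_{\ell\ge2}\frac{(-y)^\ell}{\ell}E(\epsilon,\ell\epsilon),\\
\Pi&=y+\kappa\epsilon\sum_{\ell\ge2}\frac{(-y)^\ell}{\ell}H(\epsilon,\ell\epsilon).
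\end{aligned} \tag{8}
$$
The functions $F(\epsilon,u)$, $E(\epsilon,u)$ and $H(\epsilon,u)$ are calculated in Appendices A and B, and are analytic at $\epsilon=u=0$. For a gluon target we need only the form of the one-loop term, $c_g=m(\epsilon)\,y$.

With $\theta=y\partial_y$ the sums become
$$
\begin{aligned}
c_q&=1+\kappa\big\{(F-E)(\epsilon,\epsilon\theta)\ln(1+y)+yE(\epsilon,\epsilon)\big\},\\
\Pi&=y+\kappa\epsilon\big\{yH(\epsilon,\epsilon)-H(\epsilon,\epsilon\theta)\ln(1+y)\big\}.
\end{aligned} \tag{9}
$$
The elementary integral $\int_0^\infty dy\,(1+y)^{-2}\ln(1+\lambda y)=\lambda\ln\lambda/(\lambda-1)$, expanded in $\ln\lambda$, and one integration by parts give
$$
\int_0^\infty dy\,\frac{\theta^k\ln(1+y)}{(1+y)^2}=B_k,\qquad
\int_0^\infty dy\,\frac{\theta^k\ln(1+y)}{(1+y)^3}=\frac{B_k-B_{k+1}}2 .
$$
Here $B_k=1,\frac12,\frac16,0,-\frac1{30},\dots$ are the Bernoulli numbers. We write $\mathcal B[f]$ for the result of the replacement $u^k\to B_k\epsilon^k$ in the Taylor series of $f(\epsilon,u)$.

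We now insert Eq. (9) into Eq. (4). At large $y$ the ratio $W_q/W_g$ contains the term
$$
-\kappa^2K\,[E(\epsilon,\epsilon)+Km]\,(\ln y-1).
$$
The limit is finite, so $Km=-E(\epsilon,\epsilon)$. What remains is
$$
\lim_{y\to\infty}\frac{W_q}{W_g}=-\kappa K-\kappa^2K\big\{\mathcal B[F-E-\nu H]-\epsilon H(\epsilon,\epsilon)\big\}. \tag{10}
$$

### 2.4 The terms of order $\kappa$

To find $\Phi$ we need the known order-$\kappa$ quantities [5, 9] in our notation. They follow from the logarithms at large $y$.

The effective charge, proportional to $\epsilon y/(1+\Pi)$, has no poles. It therefore approaches its limit like $1-\tau\propto y^{-tb'/b}$. Comparison with Eq. (9) gives
$$
tb_1'-b_1=t^2H(t,0),\qquad b_1(t)=t\int_0^tdt'\,H(t',0). \tag{11}
$$

By Eqs. (2) and (5), $yW_g$ grows like $\Gamma_{gg}\propto y^{(\gamma_{gg}+r\gamma_{gq})/\epsilon}$. Equation (4) gives $W_g=1+\kappa E(\epsilon,\epsilon)\ln y+\dots$, so
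$$
\gamma_{gg}-b+r\gamma_{gq}=\kappa t\,E(t,t). \tag{12}
$$

Finally, $c_q$ is a combination of $\Gamma_{qq}$ and $\Gamma_{gq}$ with finite coefficients. At order $\kappa$ neither $\Gamma_{gq}$ nor $\Gamma_{qg}R$ contains a logarithm, while $\Gamma_{qq}-\Gamma_{qg}R\propto y^{(\gamma_{qq}-r\gamma_{gq})/\epsilon}$. Thus
$$
\gamma_{qq}-r\gamma_{gq}=\kappa t\,[F(t,0)-E(t,0)]. \tag{13}
$$
These relations are derived at $t=\epsilon$. Since $\epsilon$ is arbitrary, they hold for all $t$.

Substituting them into Eq. (6), with $\Gamma_{qg}/\Gamma_{gg}=rt/\epsilon$, we find
$$
\Phi=1+\kappa\left[\int_0^t\frac{dt'\,\omega(t')}{\epsilon-t'}+\frac{2r}{\epsilon}G_1(t)\right], \tag{14}
$$
where $G_i(0)=0$ and
$$
\omega(t)=tH(t,0)+F(t,0)-E(t,0)-E(t,t). \tag{15}
$$

## 3 Results

We insert Eqs. (10) and (14) into Eq. (7) and interchange the two integrations. The shift of the endpoint, $t_*=\epsilon-\kappa b_1(\epsilon)$, matters only in the leading term, because the singularity of $\Phi$ is integrable and of higher order in $\kappa$.

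The terms of order $\kappa$ give $G_1(\epsilon)=-\epsilon K(\epsilon)$. The terms of order $\kappa^2$ give our main result,
$$
\boxed{\begin{aligned}
G_2(\epsilon)={}&G_1(\epsilon)\big\{\mathcal B[F-E-\nu H]-\epsilon H(\epsilon,\epsilon)\big\}+b_1(\epsilon)G_1'(\epsilon)\\
&-\frac r\epsilon\,G_1(\epsilon)^2-\int_0^\epsilon dt\;\omega(t)\,\frac{G_1(\epsilon)-G_1(t)}{\epsilon-t}.
\end{aligned}} \tag{16}
$$
The functions $F$, $E$ and $H$ are given by Eqs. (A.2), (B.3) and (B.10).

Let $\gamma^{[L]}(N)$ be the coefficient of $a^LC_F^2n_f^{L-2}$ in $\gamma_{gq}$. By Eq. (1),
$$
\gamma^{[L]}(N)=L\,(2/3)^{L-2}\times\text{coefficient of }\epsilon^L\text{ in }G_2. \tag{17}
$$
At $L$ loops one needs the Taylor coefficients of $F$ and $E$ through degree $L-1$, and those of $H$ through degree $L-2$. Bernoulli numbers are known to govern the leading large-$x$ logarithms of $P_{gq}$ [10]. Here they appear in a result which is exact in $N$.

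To display the lowest orders we define $\Delta_i=1/(N+i)$ and $S_k=\sum_{j=1}^Nj^{-k}$. We expand $K=K_0+K_1\epsilon+\dots$ and $F=F_0+F_\epsilon\epsilon+F_uu+\dots$, where
$$
K_0=4\Delta_{-1}-4\Delta_0+2\Delta_1,\qquad
K_1=K_0\big(S_1+\Delta_1-\tfrac83\big)-4\Delta_{-1}\Delta_0\Delta_1,\qquad
F_0=4S_1-3-2\Delta_0\Delta_1 .
$$
We also need $E(0,0)=-rK_0$ and $H(0,0)=3$.

The term of order $\epsilon$ in Eq. (16) cancels, as it must. At two loops $E$ and $H$ drop out, and we find
$$
\begin{aligned}
\gamma^{[2]}&=K_1F_0-K_0(F_\epsilon+F_u)\\
&=2K_0(S_1^2+S_2)+(8\Delta_1^2-10K_0)S_1+24\Delta_{-1}-14\Delta_0+14\Delta_1+8\Delta_0^2-6\Delta_1^2+8\Delta_0^3+4\Delta_1^3 .
\end{aligned}
$$
This is $-4$ times the moment of the $C_F^2$ term of $P_{gq}^{(1)}$ in refs. [1, 2], whose expansion parameter is $2a$.

For the second moment, the expansions of Appendix C give
$$
\begin{aligned}
\gamma^{[2]}(2)&=\frac{112}{27},\\
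\gamma^{[3]}(2)&=\frac{7094}{243}-\frac{128}{3}\zeta_3,\\
\gamma^{[4]}(2)&=-\frac{1060}{6561}+\frac{8704}{81}\zeta_3-\frac{512}{9}\zeta_4 .
\end{aligned}
$$
These agree with the diagrammatic calculations [3, 11]. The last value tests every term of Eq. (16), including the light-by-light graphs. The five-loop value is new:
$$
\boxed{\gamma^{[5]}(2)=-\frac{382205}{59049}-\frac{60880}{729}\zeta_3+\frac{10496}{81}\zeta_4-\frac{6400}{81}\zeta_5\simeq-48.541 .} \tag{18}
$$
By momentum conservation, the corresponding term of the singlet $\gamma_{qq}(2)$ is its negative.

The highest $\zeta$ values take a short form for all even $N$. With $A_N=4\Delta_{-1}\Delta_0\Delta_1\Delta_2$, Eqs. (C.1) and (C.2) give
$$
\gamma^{[4]}=\frac{16}{9}\Big[K_0\big(\tfrac{31}3+F_0+6A_N\big)-8K_1\Big]\zeta_3-\frac{64}{3}K_0\,\zeta_4+\text{rational terms},
$$
in agreement with refs. [12, 13]. At five loops they give
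$$
\gamma^{[5]}=\frac{2}{27}\Big[K_0\big(310+39F_0+18rK_0+180A_N\big)-240K_1\Big]\zeta_4-\frac{800}{27}K_0\,\zeta_5+\dots, \tag{19}
$$
where the dots stand for the $\zeta_3$ and rational terms.

The $\zeta_4$ term can be tested independently. Let $Z$ be the coefficient of $\zeta_3$ in the matrix $\gamma$. For this colour structure, the no-$\pi$ property [13] requires the coefficient of $\zeta_4$ to be $\frac32\big(bZ-[\int Z\,da/a,\gamma]\big)$. The published four-loop values of $Z$ at $N=2$ and $N=4$ [6, 11] then reproduce the $\zeta_4$ term of Eq. (19).

## 4 Summary

Equation (16) gives the $C_F^2n_f^{L-2}$ part of the quark-to-gluon splitting function at every loop order and for every even moment. Its input consists of one- and two-loop integrals with one propagator of arbitrary index. At five loops we have evaluated the complete second moment, and the $\zeta_4$ and $\zeta_5$ terms for all $N$. The $C_FC_A$ term at the same power of $n_f$ involves operator vertices with more than two gluons, and lies outside the representation (4).

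## Appendix A: The one-loop amplitude

In the appendices momenta are Euclidean, with $q^2=1$ and $k_+=p\cdot k$. The loop measure is $d^dk/\pi^{d/2}$. A bubble on a gluon of momentum $k$ gives a factor $-y(k^2)^{-\epsilon}$. The traces $X^\mu{}_\mu=q_+^N[2eX_T+(1+2e)X_L]$ and $p_\mu p_\nu X^{\mu\nu}=-q_+^{N+2}X_L$ give the projector
$$
c=\frac{1}{2e\,q_+^N}\Big(g_{\mu\nu}+\xi\,\frac{p_\mu p_\nu}{q_+^2}\Big)X^{\mu\nu},\qquad
\xi=\frac{(N+2e)(N+1+2e)}{\Lambda}. \tag{A.1}
$$

Bubble chains in the non-singlet structure functions were studied in ref. [14]. We need the dependence on both $\epsilon$ and $u$. Set $\lambda=-2q_+$ and $s=(p+q)^2=1-\lambda$, and define
$$
I_j(\sigma)=\int_k\frac{1}{(k^2)^\sigma\,[(p+k)^2]^j\,(p+q+k)^2}.
$$
For $j=1,2$, Feynman parameters give
$$
I_j(\sigma)=\frac{\Gamma(1+e-\sigma-j)\,\Gamma(e)\,\Gamma(\sigma+j-e)}{\Gamma(\sigma)\,\Gamma(1+2e-\sigma-j)}\int_0^1dv\,v^{\sigma-1}(1-v)^{j-1}(1-v\lambda)^{e-\sigma-j}.
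$$
For $j=0$ the integral over $v$ is replaced by $s^{e-\sigma}$.

The gluon has index $\sigma=1+\nu$. We normalize the tree graph to $\lambda/s$; the crossed channel doubles all graphs alike. After the Dirac traces are taken, the graphs are
$$
\begin{aligned}
\text{self-energy:}\quad&-2e^2\,\frac Cu\,\lambda\,s^{-1-u},\\
\text{vertices:}\quad&\frac4s\Big[(1+\epsilon s)I_0(\sigma)+I_0(\sigma-1)-\lambda I_1(\sigma)-(1+\epsilon+\lambda)I_1(\sigma-1)-I_1(\sigma-2)\Big],\\
\text{ladder:}\quad&-2e\big[sI_1(\sigma)-I_2(\sigma-1)\big]+4e\xi\,C\,(1+u)\lambda\int_0^1dv\,\frac{v^\nu(1-v)}{(1-v\lambda)^{2+u}},
\end{aligned}
$$
with
$$
C=\frac{\Gamma(1+u)\Gamma(1-u)\Gamma(e)}{\Gamma(1+\nu)\Gamma(3-\phi)}.
$$

The function $F$ is $u/h$ times the coefficient of $\lambda^N$ in their sum. The factor $1/s$ produces partial sums. With $\pi_j=(1+u)_{j-1}/(j-1)!$, these reduce to a single sum through the identity
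$$
\frac{\nu\,(u)_j}{j!\,(j+\nu)}=\frac{(u)_j}{j!}-\frac{u\,\pi_j}{j+\nu}.
$$
The result is
$$
\begin{aligned}
F=\frac{2C}{h}\bigg\{&2\big[e(2-\epsilon)+\epsilon u(2-\phi)\big]\sum_{j=1}^N\frac{\pi_j}{j+\nu}\\
&-\pi_N\bigg[2\epsilon(2-\phi)+2e+e^2+\frac{2eu}{N+\nu}+\frac{e^2(1-\phi)(2-\phi)-2e\xi u(N+u)}{(N+\nu)(N+1+\nu)}\bigg]\bigg\}.
\end{aligned} \tag{A.2}
$$

## Appendix B: The two-loop amplitudes

### B.1 Traces

We set $q_+=1$ and introduce the quark momenta
$$
l_1=l,\qquad l_2=l+q,\qquad l_3=l+q+k,\qquad l_4=l+k .
$$
We write $D_i=l_i^2$, $x_i=l_{i+}$, $(ij)=l_i\cdot l_j$ and $w=\frac14\sum_ix_i$. The box is twice the planar graph plus the crossed graph,
$$
2\,\frac{{\rm tr}[\gamma^\mu\not l_2\gamma^\nu\not l_1\gamma^\alpha\not l_4\gamma^\beta\not l_1]}{D_1^2D_2D_4}
+\frac{{\rm tr}[\gamma^\mu\not l_1\gamma^\alpha\not l_4\gamma^\nu\not l_3\gamma^\beta\not l_2]}{D_1D_2D_3D_4}.
$$

The target supplies the tensor $V_{\alpha\beta}(k,p)/(k^2)^N$. By current conservation we may drop its terms in $k_\alpha$ and $k_\beta$. Together with the two gluon propagators this leaves
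$$
\frac{k_+^N}{(k^2)^\sigma}\Big(g_{\alpha\beta}+\frac{k^2p_\alpha p_\beta}{k_+^2}\Big),\qquad \sigma=N+2+\delta .
$$
The indices $\mu\nu$ are contracted with $g+\xi pp$. The four contractions are listed below, divided by 16.

| $\mu\nu$, $\alpha\beta$ | crossed | planar |
|---|---|---|
| $g$, $g$ | $e\{\epsilon[(12)(34)+(14)(23)]-(2+\epsilon)(13)(24)\}$ | $e^2[2(12)(14)-D_1(24)]$ |
| $g$, $pp$ | $-M_1+eM_2+\epsilon M_3$ | $ex_4[D_1x_2-2x_1(12)]$ |
| $pp$, $g$ | $eM_1-M_2+\epsilon M_3$ | $ex_2[D_1x_4-2x_1(14)]$ |
| $pp$, $pp$ | $2x_1x_2x_3x_4$ | $2x_1^2x_2x_4$ |

Here
$$
M_1=x_1x_2(34)+x_3x_4(12),\qquad M_2=x_1x_4(23)+x_2x_3(14),\qquad M_3=x_1x_3(24)+x_2x_4(13).
$$

We express the scalar products through the $D_i$, using $D_1+D_3-D_2-D_4=2q\cdot k$. The two reflections of the crossed graph map any cancelled denominator onto $D_3$. Terms in which two adjacent denominators cancel are scaleless. The contracted amplitude is then $16Y$, with
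$$
Y=\int_k\int_l\frac{k_+^N}{(k^2)^\sigma}\left[\frac{n_1}{D_1D_2D_3D_4}+\frac{n_2}{D_1D_2D_4}+\frac{n_3}{D_1^2D_2D_4}+\frac{e}{D_2D_4}\right] \tag{B.1}
$$
and
$$
\begin{aligned}
n_1={}&-\frac e2\big[1+(2+\epsilon)k^2+k^4\big]
+\frac{k^2}{k_+^2}\Big\{w^2(e-k^2)+\tfrac14\big[k_+^2(1+\epsilon+k^2)-e-(1-2\epsilon)k^2\big]\Big\}\\
&+\xi\Big\{w^2(ek^2-1)+\tfrac14\big[1+(1+\epsilon)k^2-k_+^2(1-2\epsilon+ek^2)\big]\Big\}\\
&+2\xi\,\frac{k^2}{k_+^2}\Big[w^4-\tfrac12w^2(1+k_+^2)+\tfrac1{16}(1-k_+^2)^2\Big],\\
n_2={}&2e(1+k^2)-2e^2\,q\cdot k+\frac{2k^2}{k_+}(x_1+e)+2\xi(x_1+ek_+),\\
n_3={}&k^2\,(e+2\xi x_1x_2)\Big(e+\frac{2x_1x_4}{k_+^2}\Big).
\end{aligned} \tag{B.2}
$$

The two-loop contribution to $c_q$ is $-8a_0^2C_FT_fY/e$. At $\ell$ loops the $\ell-2$ bubbles can be shared between the two gluons in $\ell-1$ ways. Comparison with Eq. (8) gives
$$
E=-\frac{6u\nu}{e\,h^2}\,Y. \tag{B.3}
$$

### B.2 Integrals

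Four rules evaluate every term of Eq. (B.1). In them $\sigma$ is arbitrary.

**(a) Terms without $D_3$.** These are nested one-loop integrals. For a polynomial $f$ in the plus components, and $i=0,1,2$,
$$
\int_k\int_l\frac{f}{(k^2)^\sigma D_1^iD_2D_4}=\frac{\Gamma(\sigma-e)\Gamma(\sigma+i-2e)}{\Gamma(\sigma)\Gamma(\sigma+i-e)}\int_0^1\!dz\int_0^1\!dv\,\frac{z^{e-\sigma}\,v^{2e-\sigma-i}}{[(1-z)(1-v)]^{\epsilon}}\,f, \tag{B.4}
$$
where $k_+=zv$ and $x_1=-v$ on the right. For $i=1$ and $f=k_+^j$ this equals
$$
T_j^\sigma=\frac{\Gamma^2(e)\,\Gamma(\sigma+1-2e)\,\Gamma(1+e-\sigma+j)}{\Gamma(\sigma)\,\Gamma(3e-\sigma+j)\,(\sigma-e)(2e-\sigma+j)}.
$$

**(b) A factor $q\cdot k$.** For a scalar function $f(q,k)$, we separate $k_+^jk^\mu$ into its traceless part and its trace. This gives
$$
(j+e)\int_k2q\cdot k\;k_+^jf=\int_k\big[(j+2e)\,k_+^{j+1}+j\,k^2k_+^{j-1}\big]f. \tag{B.5}
$$

**(c) Powers of $w$.** Let $\langle f\rangle=\int_k\int_lf/[(k^2)^\sigma D_1D_2D_3D_4]$. We vary both $l_1$ and $l_4$ by the conformal vector field
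$$
(2l_++1)\,l+l_+q-(l^2+l\cdot q)\,p ,
$$
which vanishes at $l=0$ and $l=-q$. The relative change of a squared distance is the sum of $2l_++1$ at its two ends, and $l_+$ changes by $2l_+(l_++1)$. The invariance of the integral gives
$$
\Big\langle\big[4(2e-\sigma)w+4wk_+\partial_{k_+}+\big(2w^2+\tfrac12(k_+^2-1)\big)\partial_w\big]f\Big\rangle=0 .
$$
Taking $f=k_+^jw^i$ with $i=1,3$ we obtain
$$
\langle k_+^jw^{i+1}\rangle=\frac{i\,\langle k_+^j(1-k_+^2)\,w^{i-1}\rangle}{8(2e-\sigma+j)+4i}. \tag{B.6}
$$
All crossed integrals thus reduce to $J_j^\sigma=\langle k_+^j\rangle$ with $j$ even.

**(d) The integrals $J_j^\sigma$.** In Eq. (B.5) the factor $2q\cdot k=D_1+D_3-D_2-D_4$ cancels one denominator of the box. For even $j$ the four resulting terms are equal by reflection, so
$$
(j+1+2e)\,J_{j+2}^{\sigma+1}+(j+1)\,J_j^\sigma=4(j+1+e)\,T_{j+1}^{\sigma+1}. \tag{B.7}
$$
Iterating this relation gives
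$$
J_j^\sigma=4\sum_{i=0}^\infty(-1)^i\,\frac{j+1+2i+e}{j+1+2i}\;\frac{\big(\frac{j+1}2+e\big)_i}{\big(\frac{j+1}2\big)_i}\;T_{j+1+2i}^{\sigma+1+i}. \tag{B.8}
$$
The terms fall like $i^{-3e}$. The remainder after $i$ steps is of order $i^eJ_{j+2i}^{\sigma+i}$. Now $J_{j+2i}^{\sigma+i}$ is the integral of a fixed function against the Gegenbauer polynomial $C^{(e)}_{j+2i}(\cos\vartheta)/C^{(e)}_{j+2i}(1)$, where $\vartheta$ is the angle between $q$ and $k$. In the range of $\sigma$ where it converges, it is $o(i^{-e})$ by the Riemann–Lebesgue lemma. The remainder therefore vanishes, and Eq. (B.8) extends to other $\sigma$ by analytic continuation.

For $N\ge2$, the only poles of $Y$ near $\epsilon=u=0$ are the simple poles in $u$ and $\nu$ of Eq. (B.4). Hence $E$ is analytic there.

At fixed $N$ it is quicker to use Eq. (B.7) to lower $j$ to zero. Kazakov's relation [15],
$$
(\sigma-1+\epsilon)\,J_0^\sigma+(\sigma-2+2\epsilon)\,J_0^{\sigma-1}=2(2\sigma-3+3\epsilon)\,T_0^\sigma, \tag{B.9}
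$$
then leaves only $\Gamma$ functions and the single integral $J\equiv J_0^{1+\delta}$.

### B.3 The vacuum polarization

The same box gives the vacuum polarization, which was first resummed in ref. [9]. Let $Y_0$ be the $g,g$ part of Eq. (B.1), taken at $N=0$ and $\sigma=1+\delta$. Then $H=12uY_0/[(3-2\epsilon)h^2]$. Equations (B.4), (B.5) and (B.9) give
$$
H=\frac{12e}{(3-2\epsilon)h^2}\left[\frac{\Psi\,n_H}{(1-\phi)(2-\phi)(1-u)^2(2-u)^2}-\frac{u\,[2-3\epsilon-\epsilon^2+\epsilon u(2-\nu)]}{2(1-u)(2-u)}\,J\right], \tag{B.10}
$$
where
$$
n_H=6+2\epsilon-4\epsilon^2-(4+11\epsilon-7\epsilon^2)u+\epsilon(8-3\epsilon)u^2-\epsilon u^3,\qquad
\Psi=\frac{\Gamma(1+u)\Gamma(1-\nu)\Gamma^2(e)}{\Gamma(1+\delta)\Gamma(1-\phi)}.
$$

## Appendix C: Expansions

### C.1 The $\zeta$ values

Let $\hat\zeta=\zeta_3+\frac32\epsilon\zeta_4$ and $c_\Gamma=\Gamma(1+\epsilon)\Gamma^2(e)/\Gamma(1-2\epsilon)$. Through second degree in $\epsilon$ and $u$, the integral $J$ is [15]
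$$
J=\frac{c_\Gamma^2}{1-2\epsilon}\big[6\hat\zeta+(15u\nu+12\epsilon^2)\,\zeta_5\big].
$$
Through fourth degree, the $\Gamma$ functions are rational functions times the factors
$$
K:\ 1+2\epsilon^3\hat\zeta,\qquad C/h:\ 1-2\epsilon(u^2-\epsilon^2)\hat\zeta,\qquad \Psi/h^2:\ 1-2\epsilon(2u\nu-\epsilon^2)\hat\zeta. \tag{C.1}
$$

We also need the coefficient of $J$ in $Y$, which follows from the homogeneous parts of Eqs. (B.7) and (B.9). At lowest order the terms in $\xi$ cancel. The others add up to $2J_N^{\sigma-1}/[(N-1)(N+2)]$, and $J_N^{\sigma-1}$ contains $2uJ/[N(N+1)]$. Hence
$$
Y=\big(A_Nu+\text{terms of second degree and higher}\big)\,J+\Gamma\text{ functions}. \tag{C.2}
$$
In particular, at five loops $\zeta_5$ enters only through $H$.

### C.2 The second moment

For $N=2$ we set $s=u(2+\nu)$ and $\chi=e^2+3e-2$. The rules of Appendix B give
$$
(3+e)\,Y=-\frac{e\,[2\chi s-(1+e)\epsilon^2]}{2(1+2e)\,s}\,J_0^{2+\delta}+\frac{\Psi\,\rho}{\nu(1+\nu)(1+\delta)(2+\delta)(3+\delta)(1-\phi)},
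$$
where
$$
\begin{aligned}
\rho={}&\frac{e\,(12e^4+17e^3-17e^2-5e+1-2\chi s)}{1+2e}-\frac{2e^3(1-e^2)^2}{s^2}+\frac{4e^4(1+e)^2(6+e)}{(2+e)(s-2-e)}\\
&+\frac1s\left[4e^3(1+e)\chi-\frac{8e^5(1+e)(3+e)}{2+e}-\frac{e^2\epsilon^2(1+7e+8e^2)}{1+2e}\right].
\end{aligned}
$$
At $u=0$ this yields
$$
E(\epsilon,0)=F(\epsilon,0)=\frac{8e(2-\epsilon)}{h\,\Gamma(4-\epsilon)}.
$$
The eigenvalue (13) therefore vanishes to all orders in $t$, as momentum conservation requires.

For $N=2$ we have $r=-1$. Through $\epsilon^4$, the series entering Eq. (16) are
$$
\begin{aligned}
K&=\tfrac83-\tfrac{26}9\epsilon-\tfrac{71}{27}\epsilon^2-\tfrac{385}{162}\epsilon^3-\tfrac{2147}{972}\epsilon^4+\epsilon^3\hat\zeta\big(\tfrac{16}3-\tfrac{52}9\epsilon\big),\\
\mathcal B[F]&=\tfrac83-4\epsilon-\tfrac{601}{648}\epsilon^2-\tfrac{4555}{7776}\epsilon^3-\tfrac{669017}{466560}\epsilon^4+\epsilon^3\hat\zeta\big(\tfrac{40}9-\tfrac{184}{27}\epsilon\big),\\
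\mathcal B[E]&=\tfrac83-\tfrac{37}9\epsilon-\tfrac{349}{108}\epsilon^2-\tfrac{583}{324}\epsilon^3+\tfrac{28111}{38880}\epsilon^4+\epsilon^3\hat\zeta\big(\tfrac{89}9-\tfrac{8813}{540}\epsilon\big),\\
\mathcal B[\nu H]+\epsilon H(\epsilon,\epsilon)&=\tfrac32\epsilon+\tfrac{59}{12}\epsilon^2+\tfrac{325}{72}\epsilon^3-\tfrac{541}{720}\epsilon^4-\epsilon^2\hat\zeta\big(8-\tfrac{31}3\epsilon-\tfrac{73}{15}\epsilon^2\big)-20\zeta_5\epsilon^4,\\
\omega(\epsilon)&=-\tfrac83+\tfrac{23}3\epsilon-\tfrac{53}{27}\epsilon^2-\tfrac{1016}{81}\epsilon^3+\tfrac{370}{243}\epsilon^4-\epsilon^3\hat\zeta\big(\tfrac{16}3-\tfrac{46}3\epsilon\big),\\
b_1(\epsilon)/\epsilon&=3\epsilon-\tfrac{11}4\epsilon^2-\tfrac{77}{36}\epsilon^3+\big(\tfrac{107}{96}+\tfrac32\zeta_3\big)\epsilon^4 .
\end{aligned}
$$
The integral in Eq. (16) is evaluated term by term with
$$
\int_0^\epsilon dt\,t^i\,\frac{\epsilon^j-t^j}{\epsilon-t}=\epsilon^{i+j}\sum_{k=i+1}^{i+j}\frac1k .
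$$
The outcome is
$$
\begin{aligned}
G_2={}&\tfrac{56}{27}\epsilon^2+\big(\tfrac{3547}{243}-\tfrac{64}3\zeta_3\big)\epsilon^3+\big(-\tfrac{265}{2916}+\tfrac{544}9\zeta_3-32\zeta_4\big)\epsilon^4\\
&+\big(-\tfrac{76441}{17496}-\tfrac{1522}{27}\zeta_3+\tfrac{1312}{15}\zeta_4-\tfrac{160}3\zeta_5\big)\epsilon^5+O(\epsilon^6).
\end{aligned}
$$
With Eq. (17) this gives the values quoted in Section 3.
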